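\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\pr}}
\newcommand{\oP}{o_{\pr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm{d}}

\title{The Threshold for Estimating a Planted Dense Subgraph\\ from a Single Network Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A component with $m\asymp n^\alpha$ vertices and constant edge density $\xi$ is planted in an Erd\H{o}s--R\'enyi graph with edge probability $p$, where $1\ll np\ll n$. Only the infection times of one SI process are observed. Dreveton, M\"urmann and Thiran estimated the parameters when $\alpha>1/2$ and $np\ll n^{2\alpha-1}/\log n$, and asked whether $1/2$ is a fundamental threshold. We show that it is not. For every $\alpha\in(0,1)$ we find the mean degree $np$ at which consistent estimation of $(m,p,\xi)$ becomes impossible. It has order $n^{4\alpha-1}/\log n$ for $\alpha<1/3$ and order $n^{(8\alpha-1)/6}$ for $\alpha>1/2$. For $1/3\le\alpha\le1/2$ the transition is sharp, and we find its constant. In particular, when $np=n^{o(1)}$, estimation is possible if and only if $\alpha>1/4$. We also compute the limiting optimal detection error in the critical window for $\alpha<1/3$, and we improve the error rates in the previously known range.
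\end{abstract}

\section{Introduction}

A process that spreads through a network can often be watched while the network itself stays hidden. The record of the times at which vertices are reached is called a \emph{network cascade}, and a basic question is how much it says about the graph.

With sufficiently many independent cascades one can learn every edge \citep{NS,ACKP}. A bounded number of cascades suffices to find vertices of degree $n^\alpha$ when $\alpha>1/2$, and in the worst case it does not suffice when $\alpha<1/2$ \citep{MS,BMS}. Unlabeled times need not determine the graph at all, however many cascades are available \citep{LK}.

The work closest to ours is that of \citet{DMT}, who introduced the problem of inferring a planted dense component from a \emph{single} cascade. The component has $\lfloor n^\alpha\rfloor$ vertices and edge density $\xi$, and every other edge is present with probability $p$. Their main theorem localizes the phase in which the component is explored and estimates $\alpha$, $p$ and $\xi$ consistently, provided that
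\begin{equation}\label{eq:old}
\alpha>1/2\qquad\text{and}\qquad 1\ll np\ll n^{2\alpha-1}/\log n .
\end{equation}
They leave open whether $\alpha>1/2$ is necessary.

In this paper we determine the estimation threshold for all $\alpha\in(0,1)$, all $\xi\in(0,1]$ and all $1\ll np\ll n$, with matching upper and lower bounds. Under~\eqref{eq:old}, the first explored vertex of the component already transmits faster than the rest of the cascade. Much less is needed. It is enough that the whole component, which is explored in a short burst, stands out from the \emph{fluctuations} of the background. For $\alpha>1/2$ no burst is needed at all, because the parameters can be read from a small deformation of the exploration curve.

Our proofs use several existing ideas. Averaging over the graph turns the cascade into an epidemic with pairwise hazards, as in the contact-interval models of \citet{Kenah}. We represent this epidemic by the thresholds of \citet{Sellke}, and we time the burst by the computation of \citet{Janson} for the complete graph. Scale-dependent penalties for scan statistics, and lower bounds that average likelihood ratios over locations, are familiar from multiscale testing \citep{DS,RW}. We compare laws through their intensities, following \citet{KLS}. The estimate for the first entry into the component, and the use of the explorations between $n/3$ and $n/2$ to estimate $p$, come from \citet{DMT}.

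Section~\ref{sec:main} states the results and Section~\ref{sec:curve} describes the exploration curve. Sections~\ref{sec:scan} and~\ref{sec:macro} construct the estimators, and Section~\ref{sec:lower} proves the lower bounds. The proofs for Section~\ref{sec:curve} are in Section~\ref{sec:proofs}, and the remaining technical lemmas are proved in the Appendix.

\paragraph*{Notations}
The symbols $\ll$, $\sim$, $\asymp$, $\OP$ and $\oP$ have their usual meaning, and \emph{w.h.p.} means with probability tending to one. Bounds on functions are uniform over the stated range, and relations between rates are understood away from the jump times. Total variation distance $\TV$ takes values in $[0,1]$. We put $F(a)=1-e^{-a}$ and $\sigma(s)=1/(1+e^{-s})$. We pass to subsequences when distinguishing asymptotic cases. We use Lenglart's inequality in the following form. At a stopping time, a counting process whose compensator is $\OP(z_n)$ is itself $\OP(z_n)$, and a martingale started at $0$ whose predictable variation is $\OP(z_n)$ is $\OP(\sqrt{z_n})$.

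\section{Definitions and Main Results}\label{sec:main}

\subsection{Graph and cascade model}

Fix $\alpha\in(0,1)$ and $\xi\in(0,1]$. The $n$ vertices are split into $V_0$ and $V_1$, where $m:=|V_1|\asymp n^\alpha$; this includes $m=\lfloor n^\alpha\rfloor$. Independently, each pair inside $V_1$ is an edge with probability $\xi$, and each other pair with probability $p=p_n$. We always assume $1\ll np\ll n$, and we write
\[
d:=np,\qquad r:=m/n,\qquad \theta:=\xi m,\qquad \rho:=d/\theta .
\]
A uniformly chosen vertex $u_1$ is explored at time $t_1=0$. Each edge with exactly one explored endpoint then transmits at rate $1$. The $k$th explored vertex is $u_k$ and its exploration time is $t_k$, with $t_k=\infty$ if fewer than $k$ vertices are reached.

The data are $\mathcal D_{\rm time}=(t_1,\dots,t_n)$. We denote their law by $Q_{m,p,\xi}$, and by $P_p$ when the graph is $G(n,p)$. As in \citet{DMT}, let $K_1:=\min\{k:u_k\in V_1\}$ and $K_2^\star:=K_1+m$.

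\subsection{Main results}

Define the critical degree
\[
d_*:=\begin{cases}
m^4/(n\log n), & 0<\alpha<1/3,\\
\xi m\,\log\log n/\log m, & \alpha=1/3,\\
(3-1/\alpha)\,\xi m, & 1/3<\alpha\le 1/2,\\
m^{4/3}n^{-1/6}, & 1/2<\alpha<1.
\end{cases}
\]
For $\alpha\notin[1/3,1/2]$, the model is \emph{below the threshold} if $d/d_*\to0$ and \emph{above the threshold} if $\liminf d/d_*>0$. For $\alpha\in[1/3,1/2]$, these terms mean $\limsup d/d_*<1$ and $\liminf d/d_*>1$, respectively.

\begin{theorem}[Threshold for estimation]\label{thm:main}
\leavevmode
\begin{enumerate}
\item There are estimators $\wh m,\wh p,\wh\xi$, depending only on $\mathcal D_{\rm time}$, such that for every model below the threshold
\[
\wh m/m\to1,\qquad \wh p/p\to1,\qquad \wh\xi\to\xi
\]
in probability. In particular $\wh\alpha:=\log\wh m/\log n$ is consistent.
\item Above the threshold, consistent estimation is impossible. More precisely, for every $\xi'\in(0,1]$ there are $m',p'$ such that
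\[
\limsup\TV(Q_{m,p,\xi},Q_{m',p',\xi'})<1,
\]
and this distance tends to $0$ if $d\gg d_*$. If $\alpha\le1/2$, one can take $p'=p$ and $m'=\lfloor n^{\alpha'}\rfloor$ for any $\alpha'\in(0,\alpha)$, and one can also replace $Q_{m',p',\xi'}$ by $P_p$. If $\alpha>1/2$, one can take $p'\sim p$ and $m'\sim(\xi/\xi')^{2/3}m$.
\end{enumerate}
\end{theorem}

Thus estimation is never possible for $\alpha\le1/4$. It is possible for every $\alpha>1/4$ when $d=n^{o(1)}$, and for every $1\ll d\ll n$ when $\alpha\ge7/8$. Up to subsequences, the only case not decided is $d\sim d_*$ with $\alpha\in[1/3,1/2]$.

For $\alpha\le1/2$, the obstruction is that the component cannot be reliably detected. For $\alpha>1/2$, it is that size and density cannot be separated. In the latter case $m'=n^{\alpha+O(1/\log n)}$, so no estimator of $\xi$ is consistent uniformly over a neighborhood of the parameters.

The second result adds localization and rates.

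\begin{theorem}[Localization, rates and recovery]\label{thm:rates}
Suppose that $1\ll d\ll\min\{m,m^4/n\}/\log n$, and put $b:=d(1+n/m^2)$. There are estimators computed from $\mathcal D_{\rm time}$ with the following properties.
\begin{enumerate}
\item The estimators $\wh m,\wh p,\wh\xi$ are consistent as in Theorem~\ref{thm:main}, and
\[
|\wh p/p-1|=\OP(n^{-1/2}),\qquad |\wh m-m|=\OP\big((\sqrt b+pm)\log n\big).
\]
\item We have $|\wh K_1-K_1|=\OP(dn\log n/m^2)$ and $|\wh K_2-K_2^\star|\le|\wh K_1-K_1|+|\wh m-m|$.
\item If the identities $u_k$ are also observed, there is an estimator $\wh V_1$ that contains $V_1$ w.h.p.\ and satisfies $|\wh V_1\setminus V_1|=\OP(b\log n)$.
\end{enumerate}
\end{theorem}

The recovery error is $\oP(m)$ when $d\ll\min\{m,m^3/n\}/\log n$, which allows every $\alpha>1/3$. In the range~\eqref{eq:old}, with $m=\lfloor n^\alpha\rfloor$, the errors compare as follows. Those for $K_1$ hold w.h.p., and the others are orders in probability.
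\[
\begin{array}{l|cccc}
 & K_1 & K_2^\star & p\ \text{(relative)} & \alpha\\ \hline
\text{Dreveton, M\"urmann and Thiran} & 4.1\log n & d\log n & d^{-1/2} & d/m\\
\text{Theorem~\ref{thm:rates}} & 0 & (\sqrt d+rd)\log n & n^{-1/2} & (\sqrt d+rd)/m
\end{array}
\]
We do not claim that all these rates, or the range for recovery, are optimal.

The last result describes the transition for $\alpha<1/3$. Recall that the least sum of the two error probabilities of a test is one minus the total variation distance.

\begin{theorem}[Critical window]\label{thm:window}
Let $\alpha<1/3$. If
\[
\frac{\xi m^4}{12(1-3\alpha)\,dn\log n}\to\gamma\in[0,\infty],
\]
then $\TV(Q_{m,p,\xi},P_p)\to1-e^{-\gamma}$.
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

The cascade enters $V_1$ after about $n/m$ explorations. It then grows at rate $\theta$ inside $V_1$ and at rate $d$ outside. If $\alpha\le1/2$ and $\rho<1$, most of $V_1$ is explored in a burst of duration of order $1/\theta$, at a time when the cascade has size about $(n/m)m^\rho$. The background adds about $\rho(n/m)m^\rho$ explorations during the burst, and this is also the variance of their number. The burst is visible when $m^2$ exceeds this variance by a factor $\log(1/\rho)$, which pays for its unknown position. This gives the first three values of $d_*$.

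When $\rho\gg1$ there is no burst. The component perturbs the normalized exploration curve by terms of order $r/\rho$, $r/\rho^2$, $r/\rho^3,\dots$, while the noise has order $n^{-1/2}$. The first term can be absorbed into $p$, and the second determines only $\xi^2m^3$. The third is therefore needed, and $r/\rho^3\gg n^{-1/2}$ gives the last value of $d_*$.

\section{Exploration Curve}\label{sec:curve}

\subsection{Exact exploration rates}

We condition on $u_1\in V_0$, which changes all laws by $o(1)$ in total variation. Let $N(t)$ be the number of vertices explored by time $t$, and let $Y(t)$ be the number of those in $V_1$. Put $x=N/n$ and $y=Y/m$.

Give each pair a passage time, which is $\Exp(1)$ for an edge and infinite otherwise. If the pair is an edge with probability $q$, this time has hazard rate
\[
h_q(s):=\frac{qe^{-s}}{1-q+qe^{-s}} .
\]
Condition on $V_1$ and on the cascade up to time $t$, but not on the graph. The passage times of the pairs with exactly one explored endpoint are then independent, and each is conditioned only to exceed the time since that endpoint was explored. Hence an unexplored vertex is explored at rate $H$ if it lies in $V_0$, and at rate $H+H_1$ if it lies in $V_1$, where
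\[
H(t):=\sum_{t_i<t}h_p(t-t_i),\qquad H_1(t):=\sum_{t_i<t,\ u_i\in V_1}(h_\xi-h_p)(t-t_i).
\]
The intensity of $N$ is therefore $\Lambda+\Gamma$, with
\[
\Lambda:=(n-N)H,\qquad \Gamma:=(m-Y)H_1 .
\]
The term $\Lambda$ depends only on $p$ and the observed times, and $P_p$ is the law of the counting process with intensity $\Lambda$.

Let $A(t):=\int_0^tH$, $B(t):=\int_0^tH_1$ and $W:=A+B$. From $h_q'=-h_q(1-h_q)$ we get
\begin{equation}\label{eq:haz}
qe^{-s}\le h_q(s)\le q,\qquad e^{-s}\le\frac{h_\xi(s)-h_p(s)}{\xi-p}\le e^s,\qquad pN-A\le H\le pN .
\end{equation}

We realize the process by Sellke's construction. Each $v\ne u_1$ receives an independent $\Exp(1)$ threshold. It is explored when $A$ (if $v\in V_0$) or $W$ (if $v\in V_1$) reaches that threshold. If $F_0$ and $F_1$ are the empirical distribution functions of the thresholds in $V_0\setminus\{u_1\}$ and in $V_1$, then
\begin{equation}\label{eq:sellke}
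y=F_1(W),\qquad N=1+(n-m-1)F_0(A)+mF_1(W).
\end{equation}

\begin{lemma}[Empirical bounds]\label{lem:emp}
Let $\wh F$ be the empirical distribution function of $k$ independent $\Exp(1)$ variables, and fix $\eta>0$. Uniformly on $[0,\infty)$:
\begin{enumerate}
\item[(i)] $\wh F-F=\OP(k^{-1/2})$;
\item[(ii)] $|\wh F-F|\le\eta\min\{F,1-F\}+\OP(1/k)$, and also $\wh F=\OP(F)$ and $1-\wh F=\OP(1-F)$;
\item[(iii)] $\wh F-F=\OP\big(k^{-1/2}\log^2k\,\sqrt{F(1-F)}\big)$.
\end{enumerate}
\end{lemma}

Since $W\ge A$, and $1\le N\le n-1$ for $t<t_n$, part (ii) and~\eqref{eq:sellke} give, for $t<t_n$,
\begin{equation}\label{eq:lin}
\begin{gathered}
y=\OP(F(W)),\qquad F(A)=\OP(x),\\
1-y=\OP(e^{-A}),\qquad 1-x=\OP(e^{-A}),\qquad e^{-A}=\OP(1-x).
\end{gathered}
\end{equation}

\subsection{The background and the dense component}

Let $t_*:=t_{\lfloor n/2\rfloor}$.

\begin{lemma}[Background rate]\label{lem:back}
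We have $t_*=\OP(\log n/d)$. On $[0,t_*]$, $A=\OP(x)$ and $H=pN(1+\OP(1/d))$. If $d\ge\log^2n$, then $t_n=\OP(\log n/d)$ and, on $[0,t_n]$,
\[
H=pN\big(1+\OP(\log n/d)\big),\qquad H_1=(\xi-p)Y\big(1+\OP(\log n/d)\big).
\]
\end{lemma}

Let $T_1$ and $T_2$ be the first and last exploration times in $V_1$. Until $T_1$, vertices are explored in the order of their thresholds. So $K_1-1$ is the rank of the smallest threshold in $V_1$; we use this as the definition of $K_1$ if $V_1$ is never reached. Ranks are independent of order statistics. Hence, given $K_1=k$, the times $t_1,\dots,t_k$ are distributed as under $P_p$. Moreover $\pr(K_1>k)=\prod_{i=1}^{k-1}(1-\frac m{n-i})$, so
\begin{equation}\label{eq:K1}
rK_1\to\Exp(1)\ \text{in distribution},\qquad \pr(K_1=k)\le2r .
\end{equation}
In particular $T_1<t_*<\infty$ w.h.p., and then $A(T_1)$ is the smallest threshold in $V_1$, which is exponential with mean $1/m$.

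Define $\tau$ by $W(\tau)=\log2$, and put $\bar N:=(n/m+m)m^\rho$. The \emph{burst regime} is
\begin{equation}\label{eq:burst}
\rho\log n\to0,\qquad\text{or}\qquad \alpha\le1/2\ \text{ and }\ \limsup\rho<1 .
\end{equation}
In this regime $\bar N\le n^{1-c}$ for some $c>0$ and all large $n$.

\begin{proposition}[Exploration of the dense component]\label{prop:burst}
Fix $L>0$.
\begin{enumerate}
\item[(i)] We have $\theta(T_2-T_1)\le2\log m+\OP(1)$, $\theta(\tau-T_1)\le\log m+\OP(1)$, and $\int\Gamma^2\,\dd t\le(1+\oP(1))\xi m^3/6$.
\item[(ii)] Suppose that $\rho\log n\to0$, and let $w=L\log n/\theta$. The number of vertices of $V_0$ explored in $[T_1-w,T_1]$ is $\OP((n/m)\rho\log n)$. The number explored in $[T_1,T_1+w]$ is $\OP((n/m+m)\rho\log n)$. In particular $N(T_2)=\OP(n/m+m)$.
\item[(iii)] Under~\eqref{eq:burst}, $N(\tau+L/\theta)=\OP(\bar N)$ and $\sup_{t\ge0}|y(t)-\sigma(\theta(t-\tau))|=\oP(1)$.
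\end{enumerate}
\end{proposition}

\section{Detection and Estimation in the Burst Regime}\label{sec:scan}

Using extra randomness, call an exploration in $V_1$ \emph{internal} with probability $H_1/(H+H_1)$. Let $J(t)\le Y(t)$ count the internal explorations. Then $N-J$ has intensity $\Lambda$, and $Y-J$ has intensity $(m-Y)H$. By the time-change theorem for counting processes,
\begin{equation}\label{eq:poisson}
N(t)-1=J(t)+\Pi(\cL(t)),\qquad \cL(t):=\int_0^t\Lambda,
\end{equation}
where $\Pi$ is a unit-rate Poisson process. In particular $\cL(t_*)\le n$ w.h.p. For an interval $I$, we write $N(I)$, $J(I)$, $\cL(I)$ and so on for the increments over $I$. Estimators may take any value when their definition does not apply.

\subsection{Estimation of the background density}

Let $\Lambda_q$ be $\Lambda$ computed with $h_q$ in place of $h_p$. Define $\wh p$ by
\[
\int_{t_{\lceil n/3\rceil}}^{t_*}\Lambda_{\wh p}\,\dd t=\lfloor n/2\rfloor-\lceil n/3\rceil .
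\]

\begin{lemma}\label{lem:p}
We always have $\wh p/p=1+\OP(n^{-1/2}+r)$. Under~\eqref{eq:burst}, and under $P_p$, both $\wh p/p$ and $\Lambda_{\wh p}/\Lambda$ equal $1+\OP(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $I=(t_{\lceil n/3\rceil},t_*]$. By~\eqref{eq:poisson} and Doob's inequality, $\cL(I)=N(I)-J(I)+\OP(\sqrt n)$. Here $J(I)\le m$, which is $O(\sqrt n)$ if $\alpha\le1/2$. If $\rho\log n\to0$, then $J(I)=0$ w.h.p.\ by Proposition~\ref{prop:burst}(ii). Under $P_p$, $J=0$. The existence of $\wh p$ and all the bounds now follow from $1\le\partial\log h_q/\partial\log q\le1/(1-q)$.
\end{proof}

\subsection{A penalized scan}

For $0\le v\le z$, let
\[
\omega(v,z):=\Big((v+\log n)\log\frac{(z+\log n)\log n}{v+\log n}\Big)^{1/2}.
\]
For large $n$, this function is increasing in each argument.

\begin{lemma}[Poisson increments]\label{lem:mod}
There is an absolute constant $C_0$ such that, w.h.p.,
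$|\Pi(z)-\Pi(z-v)-v|\le C_0\,\omega(v,z)$ for all $0\le v\le z\le n$.
\end{lemma}

Put $\wh\cL(t)=\int_0^t\Lambda_{\wh p}$. For a closed interval $I\subset(0,t_*]$, define
\[
\nu(I):=2C_0\,\omega\big(\wh\cL(I),\wh\cL(\sup I)\big),\qquad R(I):=N(I)-\wh\cL(I)-\nu(I).
\]
The estimators are
\begin{equation}\label{eq:scan}
\wh m:=\max_IR(I),\qquad \wh I:=\text{a shortest $I$ with }R(I)\ge\wh m/2,\qquad \wh\xi:=\frac{2\log3}{\wh m\,|\wh I|}.
\end{equation}
If $\wh m\le0$, we report that there is no dense component. Otherwise, only intervals whose endpoints are exploration times need to be examined.

Under~\eqref{eq:burst} or $P_p$, Lemma~\ref{lem:p} shows that replacing $\cL$ by $\wh\cL$ multiplies $\omega$ by $1+\oP(1)$. It also gives $\wh\cL(I)-\cL(I)=\OP(\cL(I)^{1/2})=\oP(\nu(I))$. By~\eqref{eq:poisson} and Lemma~\ref{lem:mod}, w.h.p.\ every $I$ therefore satisfies
\begin{equation}\label{eq:sandwich}
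J(I)-2\nu(I)\le R(I)\le J(I)\le Y(I).
\end{equation}
In particular $\wh m\le0$ w.h.p.\ under $P_p$.

\begin{proposition}[Consistency of the scan]\label{prop:scan}
Suppose either that $\alpha\le1/2$ and the model is below the threshold, or that $\alpha>1/2$ and $\rho\log n\to0$. Then $\wh m/m\to1$, $\theta|\wh I|\to2\log3$ and $\wh\xi\to\xi$ in probability.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:burst} holds. We first check that
\begin{equation}\label{eq:snr}
m^{-2}\rho\bar N\log(\rho^{-1}\log n)\to0 .
\end{equation}
For $\alpha>1/2$ this is clear, since $\bar N=O(m)$. For $\alpha\le1/2$, the left side has order $nm^{\rho-3}\rho\log(\rho^{-1}\log n)$, which increases with $\rho\in(0,1)$. If $\alpha<1/3$, it vanishes because $\rho\ll m^3/(n\log n)$. If $\alpha=1/3$ and $d\le cd_*$ with $c<1$, it is $O((\log n)^{c-1}(\log\log n)^2)$. If $1/3<\alpha\le1/2$, the factor $nm^{\rho-3}$ is polynomially small.

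Fix $L$ and let $I_L=[\tau-L/\theta,\tau+L/\theta]$. By Proposition~\ref{prop:burst}(iii), $I_L\subset(0,t_*]$ w.h.p. Since $\Lambda\le dN$, we have $\cL(I_L)=\OP(\rho\bar N)$. Since $\cL\le nA=\OP(N)$, we have $\cL(\sup I_L)=\OP(\bar N)$. Hence
\[
\nu(I_L)^2=\OP\big((\rho\bar N+\log n)\log(\rho^{-1}\log n)\big)=\oP(m^2).
\]
At a time $t\ge T_1$, the compensator of $Y-J$ is at most
\begin{equation}\label{eq:YJ}
mA(t)\le mA(T_1)+mpN(t)(t-T_1).
\end{equation}
At the stopping time $\tau+L/\theta$, this is $\OP(1+m\rho(\bar N/n)\log n)=\oP(m)$. So $J(I_L)=Y(I_L)-\oP(m)$ by Lenglart's inequality, and~\eqref{eq:sandwich} gives
\[
R(I_L)/m=\sigma(L)-\sigma(-L)+\oP(1)=\tanh(L/2)+\oP(1).
\]
On the other hand, $R(I)/m\le Y(I)/m\le\tanh(\theta|I|/4)+\oP(1)$ uniformly in $I$. As $L$ is arbitrary, $\wh m/m\to1$. Since $\tanh(\frac12\log3)=\frac12$, the same two bounds give $\theta|\wh I|\to2\log3$.
\end{proof}

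\subsection{Localization and recovery}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Here $\rho\log n\to0$ and $b\asymp\rho(n/m+m)$. Consistency and the rate for $\wh p$ follow from Proposition~\ref{prop:scan} and Lemma~\ref{lem:p}.

Take $I=[T_1,T_2]$. Proposition~\ref{prop:burst} gives $\cL(I)\le dN(T_2)|I|=\OP(b\log n)$, so $\nu(I)=\OP(\sqrt b\log n)$. By~\eqref{eq:YJ}, $m-J(I)=\OP(1+pm\log n)$. The rate for $\wh m$ follows from~\eqref{eq:sandwich}.

Let $\wh I^+$ be the set of times within distance $2|\wh I|\log n$ of $\wh I$. By~\eqref{eq:sandwich}, $\wh I$ meets $[T_1,T_2]$ w.h.p. Since $2\theta|\wh I|\to4\log3\in(4,5)$, w.h.p.
\[
[T_1,T_2]\subset\wh I^+\subset[T_1-8\log n/\theta,\ T_1+8\log n/\theta].
\]
Put $\wh K_1=\min\{k:t_k\in\wh I^+\}$, $\wh K_2=\wh K_1+\wh m$ and $\wh V_1=\{u_k:t_k\in\wh I^+\}$. Parts 2 and 3 follow from Proposition~\ref{prop:burst}(ii).
\end{proof}

\section{Estimation in a Denser Background}\label{sec:macro}

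In this section $\alpha>1/2$ and $d\ge\frac12\sqrt n\log n$. Put
\[
\eps:=(\xi-p)m/d,\qquad D:=1-e^{-B}.
\]
Then $r/\eps=p/(\xi-p)\to0$ and $r\eps^3\asymp n^{-1/2}(d_*/d)^3$. We use $a=A(t)$ as the time variable, and primes denote derivatives in $a$. Lemmas~\ref{lem:emp}(i) and~\ref{lem:back} give, for $a<A(t_n)$,
\begin{equation}\label{eq:fluid}
\begin{gathered}
B'=\eps\,\frac yx\,\big(1+\OP(n^{-1/2})\big),\\
1-y=e^{-a}(1-D)+\OP(m^{-1/2}),\qquad 1-x=e^{-a}(1-rD)+\OP(n^{-1/2}).
\end{gathered}
\end{equation}

\subsection{Expansion of the exploration curve}

Define smooth functions $g_2,g_3$ on $[0,\infty)$ by $g_2(0)=g_3(0)=0$ and
\[
g_2'(a)=a\Big(\frac1{e^a-1}-1\Big),\qquad g_3'(a)=g_2(a)\Big(\frac1{e^a-1}-1\Big)-\frac{a^2}{e^a-1}.
\]
As $a\to\infty$, $g_2(a)\sim-a^2/2$ and $g_3(a)\sim a^3/6$. In particular the functions $a$, $g_2$ and $g_3$ are linearly independent. Writing $F=F(a)$, let
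\[
\delta(a):=\frac{\log^2n}{\sqrt{mF(1-F)}},\qquad \cR:=\Big\{a:\min\{F,1-F\}\ge\frac1{m\log n}\Big\}.
\]

\begin{lemma}[Expansion]\label{lem:exp}
Suppose that $\eps\to0$. For $0<a<A(t_n)$, both $D'/\eps$ and $\frac{y(1-y)}{x(1-x)}$ equal
\[
1+\eps g_2'(a)+\eps^2g_3'(a)+\OP\big((\eps^3+r\eps)(1+a)^3+\delta(a)\big).
\]
On $\cR$ we also have $-\log(1-x)-a=\OP(r\eps a+\sqrt r\,\delta(a))=\oP(1)$. W.h.p., $y\in\{0,1\}$ outside $\cR$.
\end{lemma}

\subsection{Estimation of the size and density}

Let $M=\log\log n$. Let $\Phi(u)$ be the value of $-\log(1-x)$ at the time $t$ when $\wh p\int_0^tN=u$, and put $\Delta(u):=2\Phi(u)-\Phi(2u)$. Both functions are observable.

Set $c_0=p/\wh p=1+\OP(r)$. W.h.p.\ the largest threshold in $V_0$ exceeds $\frac12\log n$, and hence so does $A(t_n)$. For $u\le2M^3$, the time $t$ above therefore precedes $t_n$, and it corresponds to $a=c_0u(1+\OP(n^{-1/2}))$ by Lemma~\ref{lem:back}. By~\eqref{eq:fluid},
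\begin{equation}\label{eq:Phi}
\Phi(u)=c_0u+rD+\OP\big(r^2D^2+e^{2u}n^{-1/2}\big),\qquad u\le2M^3.
\end{equation}
If $\eps\to0$, we can integrate Lemma~\ref{lem:exp} and substitute the result for $D$. We use $r\int_0^a\delta=O(e^{a/2}n^{-1/2})$, and $a-u=\OP(ru)$ in the arguments of $g_2$ and $g_3$. This gives
\begin{equation}\label{eq:Phi3}
\Phi(u)=c_0(1+r\eps)u+r\eps^2g_2(u)+r\eps^3g_3(u)+\OP\big(r\eps^2(\eps^2+r)(1+u)^4+e^{2u}n^{-1/2}\big).
\end{equation}

\begin{proposition}\label{prop:macro}
There are estimators of $m$ and $\xi$ that are consistent whenever $\alpha>1/2$ and $\frac12\sqrt n\log n\le d\ll d_*$.
\end{proposition}

\begin{proof}
We have $r\eps^3\gg n^{-1/2}$. We give two estimators and a rule for choosing between them.

\smallskip\noindent\emph{(i) An estimator for $\eps\to0$.}
Fix $v_1,v_2,v_3>0$ such that the matrix with rows $(v_i,g_2(v_i),g_3(v_i))$ is invertible. Solve
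\[
\Phi(v_i)=c_1v_i+c_2g_2(v_i)+c_3g_3(v_i),\qquad i=1,2,3.
\]
At these points the error in~\eqref{eq:Phi3} is $\oP(r\eps^3)$. So $c_2/(r\eps^2)\to1$ and $c_3/(r\eps^3)\to1$ in probability. Hence $\wh m=nc_2^3/c_3^2$ and $\wh\xi=n\wh p\,c_3/(c_2\wh m)$ are consistent.

\smallskip\noindent\emph{(ii) An estimator for $\eps M^3\to\infty$.}
The error in~\eqref{eq:Phi} is $\oP(r)$, since $\alpha>1/2$. By~\eqref{eq:fluid}, w.h.p.\ $y\ge1/2$ for $a\ge1$, so
\begin{equation}\label{eq:Blow}
B(a)\ge\eps(a-1)/3 .
\end{equation}
Thus $D=1-\oP(1)$ at $u=M^3$ and at $u=2M^3$. It follows that $\wh m:=n\Delta(M^3)$ is consistent, and that
\[
\wh c_0:=\big(\Phi(2M^3)-\Phi(M^3)\big)/M^3=c_0+\oP(r/M^3).
\]
Uniformly for $u\le M^3$, we therefore have
\[
\wh D:=\frac{\Phi(u)-\wh c_0u}{\Delta(M^3)}=D+\oP(1),\qquad \wh y:=1-(1-x)(1-\wh D)=y+\oP(1).
\]
Regard these as functions of $t$. Let $s_1$ and $s_2$ be the first times at which $\wh D\ge1/3$ and $\wh D\ge2/3$. As $D$ is continuous, $D(s_i)=i/3+\oP(1)$. By Lemma~\ref{lem:back},
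\[
\log2+\oP(1)=B(s_2)-B(s_1)=(1+\oP(1))\,\xi m\int_{s_1}^{s_2}y\,\dd t .
\]
On this interval $y\ge1/3-\oP(1)$. Hence $\wh\xi:=\log2\big/\big(\wh m\int_{s_1}^{s_2}\wh y\,\dd t\big)$ is consistent.

\smallskip\noindent\emph{(iii) The choice.}
Use (ii) if $\Delta(M)\ge\frac12\Delta(M^2)$, and (i) otherwise.

If $\liminf\eps>0$, then \eqref{eq:Phi} and~\eqref{eq:Blow} show that $\Delta(M)$ and $\Delta(M^2)$ both equal $(1+\oP(1))r$. So (ii) is chosen w.h.p.

Suppose that $\eps M^3=O(1)$. The quantity $r\eps^2=(r\eps^3)^{2/3}r^{1/3}$ exceeds $n^{-1/2}$ by a power of $n$, and $\eps M^2\to0$. So~\eqref{eq:Phi3} gives $\Delta(u)=(1+\oP(1))r\eps^2u^2$ for $u\in\{M,M^2\}$, and (i) is chosen w.h.p.

In the remaining case $\eps\to0$ and $\eps M^3\to\infty$, and both estimators are consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By Lemma~\ref{lem:p}, $\wh p$ is always consistent. If $n\wh p\le\sqrt n\log n$, use~\eqref{eq:scan}. Otherwise use Proposition~\ref{prop:macro}. For $\alpha\le1/2$ we have $d=O(\sqrt n)$ below the threshold, so the scan is used w.h.p., and Proposition~\ref{prop:scan} applies. For $\alpha>1/2$, the scan is consistent when $d\le2\sqrt n\log n$, and the other estimator is consistent when $d\ge\frac12\sqrt n\log n$.
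\end{proof}

\section{Lower Bounds}\label{sec:lower}

All the lower bounds rest on the following comparison. In our applications, the mark of an exploration records whether the vertex lies in $V_1$.

\begin{lemma}[Comparison of intensities]\label{lem:comp}
Consider a point process with at most $n$ points and with marks in a finite set. Suppose that its total intensity is $(1+\psi)\lambda$, where $\psi>-1$ is predictable, and $\lambda$ is a predictable function of the unmarked points that is positive until the $n$th point. Let $Q$ be the law of the unmarked points, let $P^\lambda$ be the law of the process with intensity $\lambda$, and let $X:=\int\psi^2\lambda\,\dd t$.
\begin{enumerate}
\item[(i)] If $X\le c$ for every marked history, then $\E_{P^\lambda}(\dd Q/\dd P^\lambda)^s\le e^{s(s-1)c/2}$ for $s=2$. If also $\psi\ge0$, this holds for all $s\in(1,2]$.
\item[(ii)] If $X=\oP(1)$, then $\TV(Q,P^\lambda)\to0$. If $X=\OP(1)$, then $\limsup\TV(Q,P^\lambda)<1$.
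\end{enumerate}
\end{lemma}

\subsection{Comparison with the homogeneous graph}

Take $\lambda=\Lambda$, so that $P^\lambda=P_p$ and $X=\int\Gamma^2/\Lambda\,\dd t$.

\begin{lemma}\label{lem:X}
We always have $X=\OP(m^3/(n\rho))$. For every sequence $\beta\ge1$ with $\liminf\beta\rho>1$,
\[
X=\OP\big(m^{3-1/\beta}/(n\rho)\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:back}, w.h.p.\ $H\ge pN/2$ on $[T_1,T_2]$. When $d<\log^2n$, this uses $T_2<t_*$, which follows from Proposition~\ref{prop:burst}(ii). By~\eqref{eq:lin} and $H_1\le\xi Y$, on this interval
\[
\frac\Gamma\Lambda=r\,\frac{1-y}{1-x}\,\frac{H_1}H=\OP\Big(\frac r\rho\Big)\frac yx .
\]
Since $\E\int\Gamma\le m$, we get $X=\OP(m^2/(n\rho))\sup(y/x)$. The bound $\sup(y/x)\le n/K_1=\OP(m)$ proves the first claim.

For the second, we show that $\sup(y/x)=\OP(m^{1-1/\beta})$. Use the variable $a=A(t)$, put $a_1=A(T_1)$, and fix a small $\eta>0$. For $a<a_1$ we have $y=0$. For $a>\eta$ we have $y/x=\OP(1)$ by~\eqref{eq:lin}.

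Consider $a\in[a_1,\eta]$. Lemma~\ref{lem:emp}(ii) gives $y\le(1+\eta)U$, where $U:=W+C/m$ and $C=\OP(1)$. Since $na_1\to\infty$ in probability, it also gives $(1-2\eta)a\le x<1/3$ w.h.p. If $\eta$ is small enough, Lemma~\ref{lem:back} yields, w.h.p.,
\[
\frac{\dd U}{\dd a}=1+\frac{H_1}H\le1+(1+\oP(1))\frac y{\rho x}\le1+(1-\eta)\beta\frac Ua .
\]
Let $C'=\max\{1/\eta,U(a_1)/a_1\}=\OP(1)$. As $\beta\ge1$, the function $C'a_1(a/a_1)^\beta$ satisfies the reverse differential inequality, so it dominates $U$. Therefore
\[
y\le\min\{1,2U\}\le(2U)^{1/\beta}\le2C'a_1^{1/\beta-1}a=\OP(m^{1-1/\beta})\,x . \qedhere
\]
\end{proof}

\subsection{The critical window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Write $Q=Q_{m,p,\xi}$, $P=P_p$ and $\kappa=1-3\alpha$. If $\gamma=\infty$, the event $\{\wh m>0\}$ from Section~\ref{sec:scan} separates $Q$ from $P$. If $d\gg m^4/n$, then $\gamma=0$, and the claim follows from Lemmas~\ref{lem:comp} and~\ref{lem:X}.

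We may thus assume $\gamma<\infty$ and $d=O(m^4/n)$. Then $\rho=O(m^3/n)$, and Proposition~\ref{prop:burst} gives $N(T_2)-K_1=\OP(m^2\log n)=\oP(K_1)$. By Lemma~\ref{lem:back} and Proposition~\ref{prop:burst}(i),
\begin{equation}\label{eq:crit}
\Lambda=(1+\oP(1))\,dK_1\ \text{ on }[T_1,T_2],\qquad X\le\Big(\frac{2\kappa\gamma}{rK_1}+\oP(1)\Big)\log n .
\end{equation}

\smallskip\noindent\emph{(i) Upper bound on the distance.}
Fix $\gamma'>\gamma$. Choose $s\in(1,2]$ and $c$ with $2\kappa\gamma/\gamma'<c<2\kappa/s$, and let $g=\lceil m^2\log^2n\rceil$. Put $\pi_k=\pr(K_1=k)$. All sums below are over $k\ge\gamma'/r$ with $\pi_k>0$.

Let $Q_k$ be the law of the times given $K_1=k$. Define $\widetilde Q_k$ in the same way, except that $\Gamma$ is set to zero once $\int\Gamma^2/\Lambda$ reaches $c\log n$ or $N$ reaches $k+g$. By~\eqref{eq:crit} and the bound on $N(T_2)$,
\[
\sum_k\pi_k\TV(Q_k,\widetilde Q_k)\to0 .
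\]
Let $Z_k=\dd\widetilde Q_k/\dd P$. Lemma~\ref{lem:comp}(i) gives $\E_PZ_k^s\le n^{s(s-1)c/2}$.

Under $\widetilde Q_k$, the intensity is $\Lambda$ before $t_k$ and after $t_{k+g}$. Hence $Z_k$ is a function of the first $k+g$ times, and $\E_P[Z_k\mid t_1,\dots,t_k]=1$. Along each residue class modulo $g$, the variables $Z_k-1$ are therefore martingale differences. For martingale differences $D_i$ and $1<s\le2$, Burkholder's inequality gives $\E|\sum D_i|^s\le C_s\sum\E|D_i|^s$. We apply it in each class and combine the $g$ classes by convexity. With~\eqref{eq:K1}, this gives
\[
\E_P\Big|\sum_k\pi_k(Z_k-1)\Big|^s\le2C_s\,g^{s-1}\sum_k\pi_k^s\,n^{s(s-1)c/2}\le2C_s\big(2rg\,n^{sc/2}\big)^{s-1}.
\]
The right side tends to zero, because $rg=n^{-\kappa+o(1)}$. Consequently
\[
\TV(Q,P)\le\pr(rK_1<\gamma')+o(1)=1-e^{-\gamma'}+o(1).
\]
Now let $\gamma'\downarrow\gamma$.

\smallskip\noindent\emph{(ii) A test attaining the bound.}
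We may assume $\gamma>0$. Consider the positive multiples $u$ of $1/(\theta\log n)$ up to $\log^2n/d$. Their number is $S=n^{\kappa+o(1)}$. Fix $L>0$, and for $t\le t_n$ let
\[
f_u(t):=\frac{m\theta\,\sigma'(\theta(t-u)-L)}{\Lambda(t)}\,\mathbf 1\{0<\theta(t-u)\le2L\}.
\]
Put $Z^{(u)}:=\prod_if_u^+(t_i)\exp(-\int f_u\Lambda\,\dd t)$, where $f_u^+=1+f_u$. Under $P$, this is the final value of a nonnegative local martingale started at $1$. So the event $\{\max_uZ^{(u)}\ge S\log n\}$ has $P$-probability at most $1/\log n$.

Under $Q$, let $u$ be the first multiple of $1/(\theta\log n)$ at which $y\ge\sigma(-L)$. It is a stopping time, and it lies in the grid w.h.p.\ by Lemma~\ref{lem:back}. Proposition~\ref{prop:burst}(iii) gives $\theta(u-\tau)\to-L$ in probability. On the support of $f_u$, the same proposition together with \eqref{eq:haz} and~\eqref{eq:crit} gives $\Gamma=(1+\oP(1))f_u\Lambda$ and $f_u=\oP(1)$. It also gives
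\[
\int f_u^2\Lambda\,\dd t=\Big(\frac{2\kappa\gamma c_L}{rK_1}+\oP(1)\Big)\log n,\qquad c_L:=6\int_{-L}^L(\sigma')^2 .
\]
Now $\log Z^{(u)}$ is the sum of a martingale with predictable variation $\OP(\log n)$ and of
\[
\int\big[(\Lambda+\Gamma)\log(1+f_u)-f_u\Lambda\big]\,\dd t=\big(\tfrac12+\oP(1)\big)\int f_u^2\Lambda\,\dd t .
\]
By~\eqref{eq:K1}, the event above has $Q$-probability at least $1-e^{-\gamma c_L}-o(1)$. Finally, $c_L\to6\int_0^1z(1-z)\,\dd z=1$ as $L\to\infty$.
\end{proof}

\subsection{Impossibility of estimation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
\emph{(i) The case $\alpha\le1/2$.}
We first compare $Q_{m,p,\xi}$ with $P_p$. For $\alpha<1/3$ we use Theorem~\ref{thm:window}. In the other cases we use Lemmas~\ref{lem:comp}(ii) and~\ref{lem:X}, with the following choices.
\begin{itemize}
\item If $\alpha=1/3$, take $1/\beta=\log\log n/\log m$. Then $X=\OP(1/\log\log n)$.
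\item If $1/3<\alpha<1/2$, take a constant $\beta$ with $3-1/\alpha<1/\beta<\min\{1,\liminf\rho\}$. Then $X=\oP(1)$.
\item If $\alpha=1/2$, take $\beta=1$. Then $X=\OP(1/\rho)=\OP(d_*/d)$.
\end{itemize}
This proves the claims about $P_p$. For $\alpha'<\alpha$ and any $\xi'$, the critical degree is smaller by a power of $n$. So $\TV(Q_{m',p,\xi'},P_p)\to0$, and the triangle inequality completes this case.

\smallskip\noindent\emph{(ii) The case $\alpha>1/2$: reduction to independent waiting times.}
Now $r\eps^3=O(n^{-1/2})$. Thus $\eps$ and $\sqrt n/d$ are polynomially small, and Lemma~\ref{lem:exp} applies. For $1\le k<n$, put $\ell_k=-\log(1-k/n)$ and
\[
\lambda_k:=pk(n-k)\big[1+r\eps+r\eps^2g_2'(\ell_k)+r\eps^3g_3'(\ell_k)\big].
\]
The bracket is $1+o(1)$, uniformly in $k$. We apply Lemma~\ref{lem:comp} with $\lambda(t)=\lambda_{N(t-)}$ and $\lambda_n=0$. Under $P^\lambda$, the waiting times are independent exponentials with rates $\lambda_k$. By Lemma~\ref{lem:back}, the true intensity is
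\[
\Lambda+\Gamma=pN(n-N)\Big[1+r\eps\,\frac{y(1-y)}{x(1-x)}\Big]\big(1+\OP(\log n/d)\big).
\]
Since $g_2''$ and $g_3''$ are $O(1+a)$, Lemma~\ref{lem:exp} gives $\psi=\OP(\log n/d+r\eps\,e(a))$. Here
\[
e(a)=(\eps^3+r\eps)(1+a)^3+\delta(a)\ \text{ on }\cR,\qquad e(a)=1\ \text{ outside }\cR .
\]
By~\eqref{eq:lin}, $\lambda\,\dd t=\OP(ne^{-a})\,\dd a$. Also $\int_{\cR}\delta^2e^{-a}\,\dd a=O(\log^5n/m)$ and $\int_{\cR^c}e^{-a}\,\dd a\le1/m$. Therefore
\[
X=\OP\Big(\frac{n\log^2n}{d^2}+nr^2\eps^6\Big(\eps+\frac r\eps\Big)^2+r\eps^2\log^5n\Big)=\oP(1),
\]
and $\TV(Q_{m,p,\xi},P^\lambda)\to0$.

\smallskip\noindent\emph{(iii) The case $\alpha>1/2$: matching two models.}
We have $p(1+r\eps)=p+(\xi-p)r^2$ and $pr\eps^2=(\xi-p)^2r^3/p$. Given $\xi'$, define $m'$, $r'=m'/n$ and $p'$ by
\[
m'=\Big\lfloor m\Big(\frac{\xi-p}{\xi'-p}\Big)^{2/3}\Big\rfloor,\qquad p'+(\xi'-p')r'^2=p+(\xi-p)r^2 .
\]
Then $p'/p=1+O(r\eps)$, so step (ii) also applies to the second model. Call its rates $\widetilde\lambda_k$. The coefficients $p(1+r\eps)$ of the two models are equal. Their coefficients $pr\eps^2$ agree up to a factor $1+O(r\eps+1/m)$. Hence
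\[
\widetilde\lambda_k/\lambda_k-1=O\big((r\eps^3+1/n)(1+\ell_k)^2\big),\qquad
\sum_k(\widetilde\lambda_k/\lambda_k-1)^2=O\big((d_*/d)^6+1/n\big).
\]
The Hellinger affinity of the two product laws is therefore
\[
\mathcal A=\prod_k\frac{2(\lambda_k\widetilde\lambda_k)^{1/2}}{\lambda_k+\widetilde\lambda_k}\ge\exp\big(-O((d_*/d)^6+1/n)\big).
\]
Their total variation distance is at most $\sqrt{1-\mathcal A^2}$. This is bounded away from $1$, and it tends to $0$ if $d\gg d_*$.
\end{proof}

\section{Proofs of Section~\ref{sec:curve}}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:emp}}

Part (i) is the Dvoretzky--Kiefer--Wolfowitz inequality. At a point where $k\min\{F,1-F\}$ equals an integer $j$, Bernstein's inequality gives
\[
\pr(k|\wh F-F|>s)\le2\exp\big(-s^2/(2j+s)\big).
\]
Take $s=\eta j+C$ and sum over $j$. The sum tends to zero as $C\to\infty$, uniformly in $k$. Monotonicity between these points gives the first bound in (ii). The other two follow because the values of $F$ at the extreme sample points lie at distance of order $1/k$ from $0$ and $1$, in probability.

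For (iii), take $s=3\sqrt{j\log k}+5\log k$. This proves the claim where $\min\{F,1-F\}\ge1/(k\log k)$. W.h.p.\ there is no sample point in the two remaining tails. There $|\wh F-F|=\min\{F,1-F\}$, which also satisfies the bound. \qed

\subsection{Proof of Lemma~\ref{lem:back}}

While $N\le n/2$, Lemma~\ref{lem:emp}(i) gives $F(A)\le2/3$ w.h.p. Then $A\le2F(A)=\OP(x)$ by~\eqref{eq:lin}, and~\eqref{eq:haz} yields $H=pN(1+\OP(1/d))$.

W.h.p.\ all thresholds are below $2\log n$, so $A\le2\log n$ before $t_n$. In general, therefore, $A=\OP(x\log n)$ and $H=pN(1+\OP(\log n/d))$ before $t_n$.

Thus $H\ge pN/2$ w.h.p.\ before $t_*$, and before $t_n$ if $d\ge\log^2n$. Since $\dd t=\dd A/H$, \eqref{eq:lin} bounds the corresponding time by
\[
\OP(1)\int_0^{2\log n}\frac{\dd a}{p\max\{1,nF(a)\}}=\OP(\log n/d).
\]
The estimate for $H_1$ now follows from~\eqref{eq:haz}. \qed

\subsection{Proof of Proposition~\ref{prop:burst}}

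By~\eqref{eq:haz},
\begin{equation}\label{eq:W}
\xi Ye^{-(t-T_1)_+}\le\frac{\dd W}{\dd t}\le\xi Y+pN .
\end{equation}

\noindent\emph{(i)} Let $s_j$ be the $j$th exploration time in $V_1$. The gap between the $j$th and $(j+1)$st smallest thresholds in $V_1$ is $E_j/(m-j)$, where the $E_j$ are independent $\Exp(1)$ variables. Integrating~\eqref{eq:W} over each $[s_j,s_{j+1})$ gives
\[
1-e^{-(s_k-T_1)}\le\sum_{j<k}\frac{E_j}{\xi j(m-j)} ,
\]
also when $s_k=\infty$. The right side has variance $O(\theta^{-2})$. Its mean is $(2\log m+O(1))/\theta$ for $k=m$, and $(\log m+O(1))/\theta$ for $k=\lceil2m/3\rceil$. By Lemma~\ref{lem:emp}(i), $T_1\le\tau\le s_{\lceil2m/3\rceil}$ w.h.p. This proves the two bounds on times.

On $[s_j,s_{j+1})$ we have $\Gamma\le\xi j(m-j)$ and $\int\Gamma\le E_j$. Hence
$\int\Gamma^2\le\sum_j\xi j(m-j)E_j=(1+\oP(1))\xi m^3/6$.

\smallskip\noindent\emph{(ii)} Given $K_1=k$, the waiting times before $T_1$ dominate independent exponentials of rate $dk$. So the expected number of explorations in $[T_1-w,T_1)$ is at most $dkw$.

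The process $N-Y$ has intensity at most $d(N-Y+m)$. Hence
\begin{equation}\label{eq:super}
e^{-ds}\big((N-Y)(T_1+s)+m\big),\qquad s\ge0,
\end{equation}
is a nonnegative supermartingale, with initial value at most $K_1+m$. The conditional mean of the increment of $N-Y$ over $[T_1,T_1+w]$ is thus at most $(K_1+m)(e^{dw}-1)$. Since $dw=L\rho\log n\to0$, both counts follow from~\eqref{eq:K1} and Markov's inequality. The bound on $N(T_2)$ follows by taking $L=3$ and using (i).

\smallskip\noindent\emph{(iii)} The supremum of~\eqref{eq:super} is $\OP(n/m+m)$. By (i), $\exp(d(\tau-T_1+L/\theta))=\OP(m^\rho)$. This gives $N(\tau+L/\theta)=\OP(\bar N)$.

On $[0,\tau+L/\theta]$ we now have $pN/\theta=\rho N/n=\oP(1)$. Put $z=F(W)$, so that $y=z+\oP(1)$. By~\eqref{eq:W},
\[
\frac{\dd z}{\dd t}=\theta(1-z)(z+\oP(1)),\qquad z(\tau)=1/2 .
\]
Gronwall's inequality gives $z(t)=\sigma(\theta(t-\tau))+\oP(1)$ for $t\ge0$ with $\theta|t-\tau|\le L$. Since $z(0)=0$, this also shows that $\theta\tau>L$ w.h.p. As $L$ is arbitrary and $z$ is monotone, the approximation is uniform in $t$. \qed

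\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:mod}}

Consider powers of two $\bar v,\bar z$ with $\log n\le\bar v\le\bar z\le4n$. Put $\ell=\log(\bar z\log n/\bar v)$, so that $\ell\le2\bar v$. Split $[0,\bar z]$ into $\bar z/\bar v$ blocks of length $\bar v$. By the maximal Bernstein inequality, the oscillation of $\Pi(s)-s$ on a given block exceeds $C\sqrt{\bar v\ell}$ with probability at most $2e^{-4\ell}$, for an absolute constant $C$. Summing over the blocks and over the $O(\log^2n)$ pairs $(\bar v,\bar z)$ gives $O(\log^{-2}n)$.

Given $v\le z$, round $v+\log n$ and $z+\log n$ up to powers of two $\bar v$ and $\bar z$. Then $[z-v,z]$ is covered by two blocks, and $\bar v\ell\le4\omega(v,z)^2$. \qed

\subsection{Proof of Lemma~\ref{lem:exp}}

\paragraph*{Step 1: An a priori bound.}
By \eqref{eq:lin}, \eqref{eq:fluid} and the concavity of $F$,
\[
B'=\OP(\eps)\frac{F(a+B)}{F(a)}=\OP(\eps)\Big(1+\frac Ba\Big).
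\]
Since $B$ vanishes near $0$ and $\eps\to0$, w.h.p.\ $B$ never reaches $a$. Hence $D\le B=\OP(\eps a)$, $F(W)\le2F$, and $y/x=\OP(1)$.

\paragraph*{Step 2: A closed equation.}
Let
\[
\Psi:=(1-D)\Big(1+\frac D{e^a-1}\Big)=1+\Big(\frac1{e^a-1}-1\Big)D-\frac{D^2}{e^a-1}.
\]
We claim that
\begin{equation}\label{eq:closed}
\frac{D'}\eps\quad\text{and}\quad\frac{y(1-y)}{x(1-x)}\quad\text{both equal}\quad\Psi+\OP\big(r\eps(1+a)+\delta\big).
\end{equation}
All three quantities are $\OP(1)$, by Step 1 and~\eqref{eq:lin}. Outside $\cR$ we have $\delta\ge1$, so the claim holds there. Moreover, w.h.p.\ all thresholds of $V_1$ lie in $\cR$. Then $y=0$ to the left of $\cR$ and $y=1$ to its right.

On $\cR$, Lemma~\ref{lem:emp}(iii) and~\eqref{eq:sellke} give
\[
y=F+(1-F)D+\OP\big(F(1-F)\delta\big),\qquad x=F+r(1-F)D+\OP\big(\sqrt r\,F(1-F)\delta\big).
\]
Dividing by $F$ and by $1-F$, we obtain
\begin{align*}
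\frac yF&=1+\frac D{e^a-1}+\OP(\delta), & \frac{1-y}{1-F}&=1-D+\OP(\delta),\\
\frac xF&=1+\OP(r\eps+\sqrt r\,\delta), & \frac{1-x}{1-F}&=1+\OP(r\eps a+\sqrt r\,\delta).
\end{align*}
The ratios in the first line are $\OP(1)$. Those in the second line are $1+\oP(1)$, since $a$ and $\delta$ are $O(\log^3n)$ on $\cR$. Together with $D'=(1-D)B'$, this proves~\eqref{eq:closed}. The last ratio also gives the estimate for $-\log(1-x)$.

\paragraph*{Step 3: Iteration.}
We use $r\le\eps$ and the elementary bounds
\[
\Big|\frac1{e^a-1}-1\Big|\le\frac1F,\qquad \int_0^a\delta=2F\delta,\qquad \int_0^a(1+s)^j\,\dd s=O\big(F(1+a)^{j+1}\big).
\]
By Step 1, $\Psi=1+\OP(\eps(1+a))$. Integrating~\eqref{eq:closed} gives
\begin{equation}\label{eq:it1}
D=\eps a+\OP\big(\eps F\,[\eps(1+a)^2+\delta]\big).
\end{equation}
Hence $\Psi=1+\eps g_2'+\OP(\eps^2(1+a)^2+\delta)$. Integrating again gives
\begin{equation}\label{eq:it2}
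D=\eps a+\eps^2g_2+\OP\big(\eps F\,[\eps^2(1+a)^3+\delta]\big).
\end{equation}
Insert~\eqref{eq:it2} in the linear term of $\Psi$. In the quadratic term, use $D^2-\eps^2a^2=(D-\eps a)\,\OP(\eps a)$ and~\eqref{eq:it1}. This yields
\[
\Psi=1+\eps g_2'+\eps^2g_3'+\OP\big(\eps^3(1+a)^3+\delta\big),
\]
and~\eqref{eq:closed} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}

\emph{(i)} Consider the marked process with total intensity $\lambda$ and with the same conditional distribution of marks. Its unmarked points have law $P^\lambda$. By the likelihood formula for point processes \citep{Jacod}, the original marked law has density
\[
Z=\prod_i(1+\psi(t_i))\exp\Big(-\int\psi\lambda\,\dd t\Big)
\]
with respect to it. We can write
\[
Z^s=Z^*\exp\int\big[(1+\psi)^s-1-s\psi\big]\lambda\,\dd t,
\]
where $Z^*$ is defined like $Z$ with $(1+\psi)^s-1$ in place of $\psi$. It is the final value of a nonnegative local martingale started at $1$, so $\E Z^*\le1$. In the stated cases the bracket is at most $s(s-1)\psi^2/2$. Thus $\E Z^s\le e^{s(s-1)c/2}$. The density $\dd Q/\dd P^\lambda$ is the conditional expectation of $Z$ given the unmarked points, so Jensen's inequality proves (i).

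\smallskip\noindent\emph{(ii)} Set $\psi$ to zero once $\int\psi^2\lambda$ reaches $c$, and let $Q^c$ be the resulting law of the unmarked points. Then $\TV(Q,Q^c)\le\pr(X\ge c)$. By (i) and the Cauchy--Schwarz inequality,
\[
\TV(Q^c,P^\lambda)\le\sqrt{e^c-1},\qquad Q^c(E)\le\big(e^cP^\lambda(E)\big)^{1/2}\ \text{ for every event }E.
\]
If $X=\oP(1)$, let $n\to\infty$ and then $c\downarrow0$ in the first bound. If $X=\OP(1)$, choose $c$ with $\pr(X\ge c)\le1/2$ for large $n$. Then $P^\lambda(E_n)\to0$ forces $\limsup Q(E_n)\le1/2$. So the distance cannot tend to $1$ along any subsequence. \qed

\end{document}
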